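\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sv}[1]{\|#1\|}
\newcommand{\isv}[1]{\|#1\|_{\Z}}
\newcommand{\stisv}[1]{\|#1\|_{\Z}^{\infty}}

\title[Integral approximation and matrix multiplication]
{Integral approximation of simplicial volume and the exponent of matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a closed manifold with fundamental group~$\Z^3$ whose characteristic coverings of degree~$L^3$ have integral simplicial volume~$L^{\omega+o(1)}$, where $\omega$ is the exponent of matrix multiplication over the integers. The least size of a triangulation grows with the same exponent. This manifold satisfies integral approximation of simplicial volume, although no graph manifold dominates it in such a way that the fibres stay essential. Conversely, any proof of integral approximation for it yields a subcubic algorithm for multiplying matrices.
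\end{abstract}

\maketitle

\section{Introduction}

A fundamental cycle with few simplices forces a manifold to have small Betti numbers and little torsion in homology. The growth of these invariants in finite coverings can therefore be controlled by a single number, the integral simplicial volume~$\isv{\cdot}$. Dividing by the degree and taking the infimum over all finite coverings of~$M$ gives the stable integral simplicial volume~$\stisv M$ (Section~\ref{sec:simvol}). It is at least Gromov's simplicial volume~$\sv M$. Fauser, Friedl and L\"oh~\cite{ffl} posed the following problem.

\begin{question}[integral approximation]\label{q:approx}
Which oriented closed connected manifolds satisfy $\stisv M=\sv M$\,?
\end{question}

When $\sv M=0$, positive answers are usually obtained by collapsing the manifold along circles or amenable subgroups. We show that Question~\ref{q:approx} also contains a problem from algebraic complexity theory, already for free abelian fundamental groups.

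The \emph{rank} of an integral trilinear form in three sets of variables $\alpha,\beta,\gamma$ is the least~$r$ such that it is a sum of $r$ products $p(\alpha)\,q(\beta)\,s(\gamma)$ of integral linear forms. Let $R(a)$ be the rank of
\[ \sum_{0\le i,j,k<a}\alpha_{ij}\,\beta_{jk}\,\gamma_{ik},
\qquad\text{and put}\qquad
\omega:=\inf_{a\ge2}\ \log_a R(a).
\]
This is the \emph{exponent of matrix multiplication} over~$\Z$; see~\cite{bcs} for background. The elementary bounds are $2\le\omega\le3$. Strassen~\cite{strassen} discovered that $R(2)\le7$, and so $\omega<3$.

We write $\Delta(N)$ for the least number of top-dimensional simplices in a triangulation of a closed PL manifold~$N$.

\begin{thm}\label{thm:main}
For every $n\ge9$ there is an oriented closed connected PL $n$-manifold~$M$ with $\pi_1(M)\cong\Z^3$ and with the following properties. Here $M_L$ denotes the covering of degree~$L^3$ associated with~$L\cdot\Z^3$.
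\begin{enumerate}
\item The group $H_*(M_L;\Z)$ is free abelian of rank~$12L^2+16$.
\item We have $R(L)\le\isv{M_L}\le\Delta(M_L)$ for all~$L$, and
\[ \lim_{L\to\infty}\frac{\log\isv{M_L}}{\log L}
 = \lim_{L\to\infty}\frac{\log\Delta(M_L)}{\log L}=\omega .
\]
\item Let $Z$ be an oriented closed connected $n$-manifold that is a graph manifold in the sense of~\cite{ffl} or carries a circle action. If $f\colon Z\to M$ maps all fibres, respectively orbits, to non-trivial elements of~$\pi_1(M)$, then $\deg f=0$.
\end{enumerate}
\end{thm}

Since $\Z^3$ is amenable, $\sv M=0$ by a theorem of Gromov~\cite{gromov}.

Among manifolds with residually finite fundamental group, integral approximation has been established for aspherical manifolds of dimension at most~$3$~\cite{gromov,flps,ffl,flmq}, for graph manifolds~\cite{ffl}, for smooth circle actions with $\pi_1$-injective orbits and no fixed points~\cite{fauser}, and for aspherical manifolds with an amenable cover of multiplicity at most the dimension~\cite{flps,lms}. It fails for hyperbolic manifolds of dimension at least~$4$~\cite{ffm}. Growth along cyclic coverings of mapping tori is studied in~\cite{bh}. The work closest to our lower bound is that of Avvakumov and Karasev~\cite{ak}, who bound the size of periodic triangulations of~$\R^n$ by the tensor rank of the determinant.

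The manifold~$M$ is not aspherical. We do not settle the central case of Question~\ref{q:approx}, that of aspherical manifolds with residually finite fundamental group and vanishing simplicial volume~\cite[Question~2.4]{lms}. Theorem~\ref{thm:main} shows that a positive answer to the following question would contain the inequality~$\omega<3$ as a special case.

\begin{question}
Let $N$ be an oriented closed connected manifold with infinite free abelian fundamental group. Suppose that the Betti numbers over every field and the logarithm of the torsion in homology grow sublinearly along the characteristic coverings. Is $\stisv N=0$\,?
\end{question}

\subsection*{Applications}

Statements about the coverings of~$M$ translate into statements about matrix multiplication, and back.

\begin{cor}\label{cor:approx}
Let $M$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item We have $\stisv M=\sv M=0$, and even $\Delta(M_L)/L^3\to0$.
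\item If a connected $d$-sheeted covering~$N$ of~$M$ satisfies $\isv N<d$, then $R(d)<d^3$.
\item Let $b(M_L)$ be the sum of the Betti numbers of~$M_L$. Then $\isv{M_L}=b(M_L)^{1+o(1)}$ holds if and only if $\omega=2$.
\end{enumerate}
\end{cor}
\begin{proof}
The first part follows from Theorem~\ref{thm:main}\,(2) and Strassen's bound. A subgroup of index~$d$ in~$\Z^3$ contains~$d\cdot\Z^3$, so in the second part $M_d$ is a $d^2$-sheeted covering of~$N$. Lifting a fundamental cycle gives $R(d)\le\isv{M_d}\le d^2\cdot\isv N<d^3$. The third part follows from Theorem~\ref{thm:main}\,(1) and~(2).
\end{proof}

\begin{rem}[the value of~$\omega$]
The exponent of matrix multiplication over~$\C$ was recently shown to be at most~$9/4$~\cite{openai}, and Li~\cite{li} indicates how to obtain the same bound over~$\Z$. Our proof of Theorem~\ref{thm:main} uses no information on the value of~$\omega$.
\end{rem}

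\subsection*{Strategy of proof}

We start from a $4$-complex that consists of a $3$-torus and three pairs of cells, and let $M$ be the boundary of a regular neighbourhood. The triple cup product of~$M_L$ then contains the multiplication of $L\times L$-matrices. Each fundamental cycle writes this trilinear form as a sum of products, with one product per simplex. This gives the lower bound.

For the upper bound, we turn an algorithm into a triangulation.

\begin{thm}\label{thm:upper}
For every $a\ge2$ there is a constant~$c$, depending only on $a$ and~$n$, such that
\[ \Delta(M_L)\le c\cdot\ell^{\,c}\cdot R(a)^\ell
\qquad\text{whenever $\ell\ge1$ and $L\le a^\ell$}.
\]
\end{thm}

Every intermediate result of the algorithm becomes a sphere. Additions take place in homotopy groups, and multiplications are Whitehead products. Whitehead products were used in a similar way to encode Diophantine equations in~\cite{ckmvw}. We then reduce the vertex degrees of the resulting complex and thicken it to a manifold. For general results on these two steps, see Berdnikov~\cite{berdnikov} and Adiprasito, Lackenby, Souto and Yashfe~\cite{alsy}. We give direct arguments, because we have to keep track of the dimension and of the homeomorphism type.

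\subsection*{Organisation of this article}

Section~\ref{sec:mfd} contains the construction of~$M$ and the description of its coverings. Section~\ref{sec:simvol} provides general lower and upper bounds for integral simplicial volume. Theorems~\ref{thm:upper} and~\ref{thm:main} are proved in Section~\ref{sec:proofs}.

\section{The manifold and its coverings}\label{sec:mfd}

\subsection{Attaching cells}

We work with pointed connected CW-complexes. A sphere in a wedge is given the same name as the homotopy class of its inclusion. Attaching a cell to~$Y$ along a class in~$\pi_d(Y)$ determines a homotopy type, and this operation is compatible with homotopy equivalences of~$Y$.

The Whitehead product $[\,\cdot\,,\cdot\,]\colon\pi_2(Y)\times\pi_2(Y)\to\pi_3(Y)$ is natural, bi-additive and $\pi_1(Y)$-equivariant. The Whitehead product of the two summands of $S^2\vee S^2$ is the attaching class of the top cell of~$S^2\times S^2$ \cite[Chapter~X.7]{whitehead}.

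\begin{lem}[substitution]\label{lem:subst}
Let $d\ge2$ and $\alpha\in\pi_d(Y)$. Let $Y'$ be obtained from~$Y$ by wedging on a $d$-sphere~$w$ and attaching a cell along~$w-\alpha$. Then $Y\hookrightarrow Y'$ is a homotopy equivalence, and $w=\alpha$ in~$\pi_d(Y')$.
\end{lem}
\begin{proof}
The inclusion is an isomorphism on~$\pi_1$. The relative cellular chain complex of the universal coverings is $\Z\pi_1(Y)\xrightarrow{\ 1\ }\Z\pi_1(Y)$, which is acyclic. Whitehead's theorem applies.
\end{proof}

In this situation we say that the new cell \emph{defines} $w$ to be~$\alpha$.

\subsection{A four-dimensional complex}

Let $T$ be the $3$-torus, and let $t_1,t_2,t_3$ be the standard generators of~$\pi_1(T)$.

\begin{defi}[the complex~$X$]
Let $V$ be the wedge of~$T$, two $2$-spheres $x$ and~$y$, and a $3$-sphere~$u$. The complex~$X$ is obtained from~$V$ by attaching three cells along
\[ t_3x-x,\qquad t_1y-y,\qquad t_2u-u-[x,y]. \]
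We denote the covering associated with $L\cdot\Z^3\subset\Z^3=\pi_1(X)$ by~$X_L$.
\end{defi}

In what follows, $i,j,k$ range over $\{0,\dots,L-1\}$. We identify the preimage of~$T$ in~$X_L$ with~$T$ and write $s_h:=t_h^L$ for its standard generators.

\begin{prop}[the coverings of~$X$]\label{prop:cover}
Let $V'$ be the wedge of~$T$, of $2$-spheres $x_{ij}$ and~$y_{jk}$, and of $3$-spheres~$u_{ik}$. Then $X_L$ is homotopy equivalent to the complex~$W_L$ obtained from~$V'$ by attaching cells along the $3L^2$ classes
\begin{equation}\label{eq:cells}
 s_3x_{ij}-x_{ij},\qquad s_1y_{jk}-y_{jk},\qquad
 s_2u_{ik}-u_{ik}-\sum_{j}\,[x_{ij},y_{jk}].
\end{equation}
\end{prop}
\begin{proof}
The preimage of~$V$ is a torus with three spheres attached at each of $L^3$ points. We slide these spheres to the base point. Identifying higher homotopy groups with those of~$V$, we obtain the wedge of~$T$ with the spheres
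\[ x_{ijk}=t_1^it_2^jt_3^k\cdot x,\qquad y_{ijk}=t_1^it_2^jt_3^k\cdot y,\qquad u_{ijk}=t_1^it_2^jt_3^k\cdot u. \]
The other cells of~$X_L$ are attached along the translates
\[ x_{i,j,k+1}-x_{ijk},\qquad y_{i+1,j,k}-y_{ijk},\qquad u_{i,j+1,k}-u_{ijk}-[x_{ijk},y_{ijk}], \]
where $x_{ijL}=s_3x_{ij0}$, $y_{Ljk}=s_1y_{0jk}$ and $u_{iLk}=s_2u_{i0k}$.

Let $V'$ be the wedge of~$T$ with $x_{ij}:=x_{ij0}$, $y_{jk}:=y_{0jk}$ and $u_{ik}:=u_{i0k}$. The cells in which no index equals~$L$ define the remaining spheres, one after another. We take first the $x_{ijk}$ by increasing~$k$, then the $y_{ijk}$ by increasing~$i$, and then the $u_{ijk}$ by increasing~$j$. By Lemma~\ref{lem:subst}, the result deformation retracts onto~$V'$, and in its homotopy groups
\[ x_{ijk}=x_{ij},\qquad y_{ijk}=y_{jk},\qquad u_{ijk}=u_{ik}+\sum_{j'<j}[x_{ij'},y_{j'k}]. \]
Substituting these expressions into the other $3L^2$ attaching classes gives~\eqref{eq:cells}.
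\end{proof}

\subsection{Thickenings}

Fix $n\ge9$ and put $m:=n+1$.

\begin{defi}[Euclidean thickening]
Let $K$ be a finite connected complex of dimension at most~$4$. A \emph{Euclidean thickening} of~$K$ is a compact PL $m$-manifold $N\simeq K$ that admits a PL immersion into~$\R^m$, such that $\partial N$ is connected and $\pi_1(\partial N)\to\pi_1(N)$ is an isomorphism.
\end{defi}

Up to homotopy equivalence, $K$ is a simplicial complex of the same dimension~\cite[Theorem~2C.5]{hatcher}. It embeds into~$\R^m$, and its regular neighbourhood is a Euclidean thickening. The following is a special case of the classification of stable thickenings~\cite{wall}. We recall the argument.

\begin{prop}[uniqueness]\label{prop:unique}
If $\pi_1(K)\cong\Z^3$, then any two Euclidean thickenings of~$K$ are PL homeomorphic.
\end{prop}
\begin{proof}
We may assume that $K$ is simplicial. Let $N$ be a Euclidean thickening. By general position, there is a PL homotopy equivalence $K\to N^\circ$ whose composition with the immersion is an embedding. A small regular neighbourhood~$U$ of~$K$ in~$N$ is then mapped homeomorphically onto a regular neighbourhood of~$K$ in~$\R^m$.

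Since $K$ has codimension at least~$3$, the inclusions of $\partial U$, $\partial N$ and $N\setminus U^\circ$ into~$N$ are isomorphisms on~$\pi_1$. By excision and duality, $N\setminus U^\circ$ is an h-cobordism. The Whitehead group of~$\Z^3$ vanishes~\cite{bhs}, so $N\cong U$ by the s-cobordism theorem~\cite[Chapter~6]{rs}. Finally, as $m\ge2\cdot4+2$, any two PL embeddings of~$K$ into~$\R^m$ differ by a PL homeomorphism of~$\R^m$~\cite{gugenheim}. Hence $U$ does not depend on~$N$.
\end{proof}

\begin{defi}[the manifold~$M$]
Let $N$ be a Euclidean thickening of~$X$. We set $M:=\partial N$.
\end{defi}

The immersion orients~$N$. So $M$ is an oriented closed connected PL $n$-manifold with fundamental group~$\Z^3$. The covering~$N_L$ of~$N$ associated with~$L\cdot\Z^3$ is a Euclidean thickening of~$X_L$, and $M_L=\partial N_L$.

\subsection{Cohomology of the coverings}

\begin{prop}\label{prop:cohom}
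The group $H_*(M_L;\Z)$ is free abelian of rank $12L^2+16$. There are classes $\xi_{ij},\eta_{jk}\in H^2(M_L;\Z)$ and $\theta_{ik}\in H^{n-4}(M_L;\Z)$ with
\begin{equation}\label{eq:cup}
 \bigl\langle\xi_{ij}\cup\eta_{j'k}\cup\theta_{i'k'},[M_L]\bigr\rangle=\delta_{ii'}\,\delta_{jj'}\,\delta_{kk'} .
\end{equation}
The deck group $(\Z/L)^3$ permutes the $\xi_{ij}$ and the $\eta_{jk}$ by translating the indices $i,j,k$.
\end{prop}
\begin{proof}
The classes~\eqref{eq:cells} have trivial Hurewicz image. Hence $H_*(W_L)$ is free of rank $6L^2+8$, and $H_4(W_L)$ has a basis~$(\zeta_{ik})$ given by the $4$-cells. The group $H_2(W_L)$ is the direct sum of~$H_2(T)$ and the free abelian group on the $x_{ij}$ and~$y_{jk}$. Let $\xi_{ij}$ and~$\eta_{jk}$ be the classes dual to these spheres that vanish on~$H_2(T)$. The deck transformations of~$X_L$ preserve the torus and permute the spheres by translation, so they permute the dual classes as claimed.

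Fix $i,j,j',k$, and let $V'\to S^2\vee S^2$ collapse all summands except $x_{ij}$ and~$y_{j'k}$. If $j=j'$, this map sends the attaching class of the $4$-cell with index~$(i,k)$ to minus the Whitehead product of the two spheres. All other classes in~\eqref{eq:cells} are sent to zero. So the map extends to a map $W_L\to S^2\times S^2$ that has degree~$-\delta_{jj'}$ on this cell and degree~$0$ on the other $4$-cells. After changing the sign of all~$\zeta_{ik}$ if necessary, we get
\[ \langle\xi_{ij}\cup\eta_{j'k},\zeta_{i'k'}\rangle=\delta_{ii'}\,\delta_{jj'}\,\delta_{kk'}. \]

We now pass to~$M_L$. The group $H_p(N_L)\cong H_p(W_L)$ vanishes for $p\ge5$, and $H_p(N_L,M_L)\cong H^{m-p}(W_L)$ vanishes for $p\le5$. Therefore we have short exact sequences
\[ 0\longrightarrow H^{n-p}(W_L)\longrightarrow H_p(M_L)\longrightarrow H_p(W_L)\longrightarrow0. \]
This proves the first claim. Restrict $\xi_{ij}$ and~$\eta_{jk}$ to~$M_L$, lift $\zeta_{ik}$ to~$H_4(M_L)$, and let $\theta_{ik}$ be the Poincar\'e dual of the lift. These classes satisfy~\eqref{eq:cup}.
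\end{proof}

\section{Simplicial volumes}\label{sec:simvol}

\subsection{Integral simplicial volume}

\begin{defi}
Let $Z$ be an oriented closed connected manifold. Its \emph{integral simplicial volume}~$\isv Z$ is the minimum of $\sum_\sigma|a_\sigma|$ over all integral singular cycles $\sum_\sigma a_\sigma\sigma$ that represent~$[Z]$. The infimum of the same sum over real cycles is~$\sv Z$. The \emph{stable integral simplicial volume}~$\stisv Z$ is the infimum of $\isv{Z'}/d$ over all~$d$ and all connected $d$-sheeted coverings~$Z'$ of~$Z$.
\end{defi}

Ordering the vertices of a triangulation produces a fundamental cycle. Thus $\isv Z\le\Delta(Z)$ for PL manifolds.

\subsection{A lower bound from cup products}

The next estimate is the analogue for singular cycles of the tensor rank bound for triangulations in~\cite{ak}.

\begin{prop}\label{prop:rank}
Let $Z$ be an oriented closed connected $n$-manifold. Let $(\xi_i)$, $(\eta_j)$, $(\theta_k)$ be finite families of integral cohomology classes of degrees $p$, $q$ and $n-p-q$. Then the trilinear form
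\[ \sum_{i,j,k}\bigl\langle\xi_i\cup\eta_j\cup\theta_k,[Z]\bigr\rangle\cdot\alpha_i\beta_j\gamma_k \]
has rank at most~$\isv Z$.
\end{prop}
\begin{proof}
Represent the classes by singular cocycles, and let $\sum_\sigma a_\sigma\sigma$ be an integral fundamental cycle. Let $\sigma'$, $\sigma''$, $\sigma'''$ be the faces of~$\sigma$ with vertices $0,\dots,p$, with vertices $p,\dots,p+q$, and with vertices $p+q,\dots,n$. By the Alexander--Whitney formula, the form equals
\[ \sum_\sigma\Bigl(a_\sigma\sum_i\xi_i(\sigma')\,\alpha_i\Bigr)\Bigl(\sum_j\eta_j(\sigma'')\,\beta_j\Bigr)\Bigl(\sum_k\theta_k(\sigma''')\,\gamma_k\Bigr). \]
At most $\sum_\sigma|a_\sigma|$ of these summands are non-zero.
\end{proof}

\subsection{Triangulating thickenings}

We thicken an immersion instead of an embedding. In this way the ambient triangulation depends only on the vertex degrees, and not on the size of the complex.

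\begin{prop}\label{prop:thick}
There is a constant~$\kappa$, depending only on~$m$, with the following property. Let $Y$ be a connected simplicial complex of dimension at most~$4$ with $s$ vertices, each of which has at most $D\ge2$ neighbours. Then $Y$ has a Euclidean thickening that is triangulated by at most $s\cdot D^\kappa$ simplices.
\end{prop}
\begin{proof}
Colour the vertices greedily with $D^2+1$ colours, so that distinct vertices at distance at most~$2$ get different colours. Assign to the colours points in general position in~$\R^m$. As $m\ge9$, the simplices of dimension at most~$4$ on these points form a geometric simplicial complex~$\Sigma$. The colouring defines a simplicial map $\varphi\colon Y\to\Sigma$ that is injective on the closed star of each vertex.

Each simplex of~$\Sigma$ is an intersection of a bounded number of half-spaces. Take an $m$-simplex that contains~$\Sigma$ in its interior, cut it along all the bounding hyperplanes, and subdivide barycentrically. In fixed dimension, the number of cells of an arrangement is polynomial in the number of hyperplanes. We thus obtain a triangulation~$J$ with $D^{O(1)}$ simplices in which every simplex of~$\Sigma$ is a subcomplex. Let $Y_1$ be the subdivision of~$Y$ for which $\varphi\colon Y_1\to J$ is simplicial. Every closed star of~$Y_1$ lies in the closed star of a vertex of~$Y$. Hence $\varphi$ is injective on the closed stars of~$Y_1$, and $Y_1$ has at most $s\cdot D^{O(1)}$ simplices.

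For a simplex~$\tau$ in the interior of~$J$, let $H_\tau$ be the star of its barycentre in the second barycentric subdivision~$J''$. These are the handles associated with the triangulation~$J$ \cite[Chapter~6]{rs}. Call two simplices \emph{incident} if one is a face of the other. A family of handles has a common point exactly if the simplices are pairwise incident, and then the intersection is a ball. The handle~$H_\tau$ has index~$\dim\tau$ and is attached to the handles of the proper faces of~$\tau$. The handles of a subcomplex form a regular neighbourhood of it.

For every simplex~$\sigma$ of~$Y_1$ take a copy $H_\sigma:=\{\sigma\}\times H_{\varphi(\sigma)}$. Identify $(\sigma,p)$ with $(\sigma',p)$ whenever $\sigma$ and~$\sigma'$ are incident. This relation is transitive. Indeed, suppose that $(\sigma_1,p)$ and $(\sigma_2,p)$ are both related to~$(\sigma,p)$. Then $\varphi(\sigma_1)$ and $\varphi(\sigma_2)$ are incident, because both handles contain~$p$. Since $\sigma_1$ and~$\sigma_2$ lie in the closed star of~$\sigma$, where $\varphi$ is injective, they are incident as well.

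Let $N'$ be the quotient. For each~$\sigma$, the handles of the closed star of~$\sigma$ form a neighbourhood of~$H_\sigma$ in~$N'$. The map $(\sigma',p)\mapsto p$ identifies this neighbourhood with a regular neighbourhood of a subcomplex of~$J$. So $N'$ is a PL $m$-manifold immersed in~$\R^m$. It is built from the handles~$H_\sigma$, which have index at most~$4$. As $m-4\ge3$, the boundary is connected and $\pi_1(\partial N')\cong\pi_1(N')$.

The nerve of the cover by handles is the barycentric subdivision of~$Y_1$, and all non-empty intersections are balls. Hence $N'\simeq Y$. Finally, the simplices of~$J''$ lift to a triangulation of~$N'$ with $D^{O(1)}$ simplices in each handle.
\end{proof}

\section{Simplicial volumes of the coverings}\label{sec:proofs}

Until the end of Section~\ref{subsec:upper}, we fix $a\ge2$, put $r:=R(a)$, and let $\ell\ge1$ and $L\le a^\ell$. Implied constants may depend on $a$ and~$n$, but not on $\ell$ or~$L$.

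\subsection{From algorithms to cell complexes}

Choose a decomposition of the form $\sum\alpha_{ij}\beta_{jk}\gamma_{ik}$ for $a\times a$-matrices into $r$ products. The $r$ linear forms in~$\alpha$ must span all linear forms in these variables, so $r\ge a^2$. We may therefore regard $\{0,\dots,a-1\}^2$ as a subset of the alphabet $A:=\{0,\dots,r-1\}$. The coefficients of the linear forms, extended by zero, give matrices $P,Q,S\in\Z^{A\times A}$ with
\[ \sum_{\rho\in A}S_{(i',k'),\rho}\;P_{\rho,(i,j)}\;Q_{\rho,(j',k)}=\delta_{ii'}\,\delta_{jj'}\,\delta_{kk'} \]
for all indices less than~$a$.

For $i,j<L$, let $\langle i,j\rangle\in A^\ell$ be the word whose $h$-th letter is the pair of the $h$-th digits of $i$ and~$j$ in base~$a$. Taking the product of the above identity over all digits gives
\begin{equation}\label{eq:kron}
 \sum_{v\in A^\ell}S^{\otimes\ell}_{\langle i',k'\rangle,v}\;P^{\otimes\ell}_{v,\langle i,j\rangle}\;Q^{\otimes\ell}_{v,\langle j',k\rangle}=\delta_{ii'}\,\delta_{jj'}\,\delta_{kk'}
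\end{equation}
for all indices less than~$L$.

As in the usual recursive algorithm, we apply the Kronecker powers one factor at a time. Let $v[h,\rho]$ be the word~$v$ with its $h$-th letter~$v_h$ replaced by~$\rho$. For all $v\in A^\ell$ and $0\le h\le\ell$, we wedge $2$-spheres $x_v^h,y_v^h$ and a $3$-sphere~$z_v^h$ onto the complex~$V'$ of Proposition~\ref{prop:cover}. We attach cells that define them as follows, where $1\le h\le\ell$:
\begin{align*}
 x^0_{\langle i,j\rangle}&=x_{ij}, & x_v^h&=\sum_{\rho\in A}P_{v_h,\rho}\cdot x^{h-1}_{v[h,\rho]},\\
 y^0_{\langle j,k\rangle}&=y_{jk}, & y_v^h&=\sum_{\rho\in A}Q_{v_h,\rho}\cdot y^{h-1}_{v[h,\rho]},\\
 z^0_v&=[x_v^\ell,y_v^\ell], & z_v^h&=\sum_{\rho\in A}S_{v_h,\rho}\cdot z^{h-1}_{v[h,\rho]}.
\end{align*}
All other spheres $x_v^0$ and~$y_v^0$ are defined to be~$0$. Finally, we attach cells along
\begin{equation}\label{eq:newcells}
 s_3x_{ij}-x_{ij},\qquad s_1y_{jk}-y_{jk},\qquad s_2u_{ik}-u_{ik}-z^\ell_{\langle i,k\rangle},
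\end{equation}
and call the resulting complex~$W'$.

\begin{prop}\label{prop:circuit}
The complex $W'$ is homotopy equivalent to~$X_L$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:subst}, the new spheres and their defining cells do not change the homotopy type of~$V'$. In the homotopy groups we have $x^\ell=P^{\otimes\ell}x^0$, $y^\ell=Q^{\otimes\ell}y^0$ and $z^\ell=S^{\otimes\ell}z^0$. Because the Whitehead product is bi-additive, \eqref{eq:kron} shows that
\[ z^\ell_{\langle i,k\rangle}=\sum_j\,[x_{ij},y_{jk}]. \]
So the classes~\eqref{eq:newcells} are the classes~\eqref{eq:cells}, and $W'\simeq W_L\simeq X_L$.
\end{proof}

We give each sphere a \emph{position} in~$A^\ell$. The spheres with lower index~$v$ have position~$v$. The spheres $x_{ij}$, $y_{jk}$, $u_{ik}$ have positions $\langle i,j\rangle$, $\langle j,k\rangle$, $\langle i,k\rangle$. Each attached cell has the position of the first sphere in its formula. The following properties can be read off from the construction.
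\begin{enumerate}
\item[(a)] Each position carries $O(\ell)$ spheres and cells.
\item[(b)] Each sphere occurs in the formulas of at most $r+1$ cells.
\item[(c)] The position of a sphere that occurs in the formula of a cell differs from the position of that cell in at most one letter.
\item[(d)] Up to renaming the spheres, only $O(1)$ different formulas occur.
\end{enumerate}

\subsection{Reducing the vertex degrees}

All spheres of~$W'$ meet at the base point, so $W'$ is not yet suitable for Proposition~\ref{prop:thick}. We replace the base point by a contractible complex.

\begin{lem}\label{lem:base}
There is a contractible simplicial $2$-complex~$B$ with vertex set~$A^\ell$ such that words differing in exactly one letter are adjacent, and adjacent words differ in at most two letters.
\end{lem}
\begin{proof}
Start with the graph that joins words differing in exactly one letter. For $v\ne0\cdots0$, let $p(v)$ be obtained by replacing the last non-zero letter of~$v$ by~$0$. The edges $\{v,p(v)\}$ form a spanning tree.

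Let $e=\{v,w\}$ be an edge outside this tree, with $v_h\ne w_h$. If $v$ has a non-zero letter after the $h$-th one, we attach a square along $v,w,p(w),p(v)$. Otherwise $v_h$ and~$w_h$ are both non-zero, so $p(v)=p(w)$, and we attach a triangle along $v,w,p(v)$.

Order the edges by the total number of non-zero letters of their endpoints. The cell attached for~$e$ passes through~$e$ once. Its other edges lie in the tree or come earlier than~$e$. Hence the resulting complex collapses onto the tree. Opposite corners of a square differ in two letters and determine the square. We obtain~$B$ by cutting each square along a diagonal.
\end{proof}

\begin{prop}\label{prop:model}
The space $X_L$ is homotopy equivalent to a simplicial complex~$Y$ of dimension at most~$4$ with $O(\ell\cdot r^\ell)$ vertices, each of which has $O(\ell^2)$ neighbours.
\end{prop}
\begin{proof}
Fix a triangulation of~$T$ in which the wedge~$C$ of the three coordinate circles is a subcomplex, with base vertex~$*$. Triangulate $B\times C$ without new vertices, and glue $T$ to it along $\{0\cdots0\}\times C$. For every sphere of~$W'$ with position~$v$, attach the boundary of a simplex of the appropriate dimension at the vertex~$(v,*)$. Call the result~$Y_0$. Since $B$ is contractible, the projection $B\times C\to C$ induces a homotopy equivalence from~$Y_0$ to the wedge of~$T$ and all spheres of~$W'$.

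Let $e$ be one of the attached cells of~$W'$, with position~$v$. Let $D_e\subset Y_0$ be the union of $\{v\}\times C$, the spheres occurring in the formula of~$e$, and the edges of $B\times\{*\}$ from~$v$ to the positions of these spheres. These edges exist by~(c), and they form a tree. So $D_e$ is homotopy equivalent to the wedge of~$C$ and these spheres, and the formula of~$e$ determines a class in $\pi_2(D_e)$ or~$\pi_3(D_e)$. The homotopy equivalence above sends it to the attaching class of~$e$.

By~(d), the pairs consisting of~$D_e$ and this class fall into $O(1)$ isomorphism types. For each type, we represent the class by a simplicial map from a triangulated sphere and form a simplicial mapping cone~\cite[proof of Theorem~2C.5]{hatcher}. It has dimension at most~$4$. After a subdivision relative to~$D_e$, every simplex outside~$D_e$ has a vertex outside~$D_e$. Gluing one such cone to~$Y_0$ for each~$e$ yields a simplicial complex~$Y\simeq W'$. By Proposition~\ref{prop:circuit}, $Y\simeq X_L$.

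The spheres and cones have $O(1)$ vertices each, so (a) gives the bound on the number of vertices. A vertex of $B\times C$ has $O(\ell^2)$ neighbours in~$B\times C$. By (a) and~(b), every vertex of~$Y$ lies in $O(\ell)$ spheres and cones. This gives the bound on the number of neighbours.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{subsec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Proposition~\ref{prop:thick} to the complex of Proposition~\ref{prop:model}. We obtain a Euclidean thickening~$N'$ of~$X_L$ with $O(\ell^{2\kappa+1}\cdot r^\ell)$ simplices. By Proposition~\ref{prop:unique}, $N'$ is PL homeomorphic to~$N_L$. Its boundary is therefore a triangulation of~$M_L$ of the required size.
\end{proof}

\subsection{Circle structures}

For a character $\chi\colon\Z^3\to\C^\times$, let $\C_\chi$ denote the associated local system on~$M$, as well as its pullbacks.

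\begin{defi}[circle structure]
Let $f\colon Z\to M$ be a map and let $g\in\Z^3$. A subspace $U\subset Z$ is \emph{$g$-acyclic} if $H^*(U;\C_\chi)=0$ for all characters~$\chi$ with $\chi(g)\ne1$. A \emph{circle structure} for~$f$ is a finite open cover~$(U_\iota)$ of~$Z$ together with non-trivial elements $g_\iota\in\Z^3$, such that every intersection of members of the cover that involves~$U_\iota$ is $g_\iota$-acyclic. In particular, $U_\iota$ itself is $g_\iota$-acyclic.
\end{defi}

\begin{example}\label{exa:circle}
The following spaces are $g$-acyclic.
\begin{itemize}
\item Spaces with a circle action whose orbits represent~$g$. Lifting the action shows that multiplication by~$\chi(g)$ is the identity on cohomology.
\item Circle bundles whose fibres represent~$g^{\pm1}$, by the Serre spectral sequence.
\item Spaces that are homotopy equivalent to a torus and contain a loop representing~$g$.
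\end{itemize}
A graph manifold in the sense of~\cite{ffl} is a union of circle bundles, of exceptional pieces that are homotopy equivalent to tori, and of collars of the gluing tori. These pieces meet along boundary components of the bundles, which are unions of fibres. Assign to each piece the class of a fibre contained in it. If no fibre is null-homotopic in~$M$, open neighbourhoods of the pieces form a circle structure.
\end{example}

\begin{prop}\label{prop:nocircle}
Let $Z$ be an oriented closed connected $n$-manifold. If $f\colon Z\to M$ admits a circle structure, then $\deg f=0$.
\end{prop}
\begin{proof}
Let $b$ be an integer that bounds the absolute values of the coordinates of all~$g_\iota$. Choose $L>2b(b+1)$ and a primitive $L$-th root of unity~$\lambda$, and put $\mu:=\lambda^{2b+1}$. Consider the characters
\[ \chi(p,q,s):=\lambda^p\mu^q,\qquad \psi(p,q,s):=\mu^{-q}\lambda^s. \]
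Let $g_\iota=(p,q,s)$. If $(p,q)\ne(0,0)$, then $0<|p+(2b+1)q|<L$, and so $\chi(g_\iota)\ne1$. Otherwise $\psi(g_\iota)=\lambda^s\ne1$. Let $U'$ be the union of the~$U_\iota$ of the first kind, and $U''$ the union of the others. By the Mayer--Vietoris spectral sequence, $H^*(U';\C_{\chi^{\pm1}})=0$ and $H^*(U'';\C_{\psi^{\pm1}})=0$.

By Proposition~\ref{prop:cohom}, the classes
\[ \xi:=\sum_{i,j}\lambda^i\mu^j\,\xi_{ij},\qquad \eta:=\sum_{j,k}\mu^{-j}\lambda^k\,\eta_{jk} \]
in $H^2(M_L;\C)$ are eigenvectors of the deck group. They thus define classes on~$M$ with coefficients in $\C_{\chi^{\pm1}}$ and~$\C_{\psi^{\pm1}}$, where the sign depends only on conventions. By~\eqref{eq:cup}, we have $\langle\xi\cup\eta\cup\theta_{00},[M_L]\rangle=L$, and so $\xi\cup\eta\ne0$.

On the other hand, $f^*\xi$ vanishes on~$U'$, the class $f^*\eta$ vanishes on~$U''$, and $Z=U'\cup U''$. Hence $f^*(\xi\cup\eta)=0$. By Poincar\'e duality, maps of non-zero degree are injective on cohomology with these coefficients. Therefore $\deg f=0$.
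\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(1) is contained in Proposition~\ref{prop:cohom}. Part~(3) follows from Example~\ref{exa:circle} and Proposition~\ref{prop:nocircle}.

For part~(2), we apply Proposition~\ref{prop:rank} to the classes in~\eqref{eq:cup}. This gives $R(L)\le\isv{M_L}$. By the definition of~$\omega$, we obtain
\[ L^\omega\le R(L)\le\isv{M_L}\le\Delta(M_L). \]
For each $a\ge2$, Theorem~\ref{thm:upper} with $\ell=\lceil\log_aL\rceil$ shows that
\[ \limsup_{L\to\infty}\frac{\log\Delta(M_L)}{\log L}\le\log_aR(a). \]
The infimum of the right-hand side over~$a$ is~$\omega$. So both limits exist and equal~$\omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alsy} K.~Adiprasito, M.~Lackenby, J.~Souto, G.~Yashfe. On graphs, homology bases, and triangulated homology spheres. arXiv:2509.06275.

\bibitem{ak} S.~Avvakumov, R.~Karasev. Tensor rank of the determinant and periodic triangulations of~$\R^n$. arXiv:2509.22333.

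\bibitem{bhs} H.~Bass, A.~Heller, R.~G.~Swan. The Whitehead group of a polynomial extension. \emph{Publ. Math. IH\'ES} 22, 1964.

\bibitem{berdnikov} A.~Berdnikov. Parsimonious cones. arXiv:2211.14675.

\bibitem{bh} F.~Bertolotti, E.~Hadziosmanovic. On the integral simplicial volume of cyclic covers of mapping tori. arXiv:2510.11651.

\bibitem{bcs} P.~B\"urgisser, M.~Clausen, M.~A.~Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.

\bibitem{ckmvw} M.~\v{C}adek, M.~Kr\v{c}\'al, J.~Matou\v{s}ek, L.~Vok\v{r}\'{\i}nek, U.~Wagner. Extendability of continuous maps is undecidable. \emph{Discrete Comput. Geom.} 51, 2014.

\bibitem{fauser} D.~Fauser. Integral foliated simplicial volume and $S^1$-actions. \emph{Forum Math.} 33, 2021.

\bibitem{ffl} D.~Fauser, S.~Friedl, C.~L\"oh. Integral approximation of simplicial volume of graph manifolds. \emph{Bull. Lond. Math. Soc.} 51, 2019.

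\bibitem{flmq} D.~Fauser, C.~L\"oh, M.~Moraschini, J.~P.~Quintanilha. Stable integral simplicial volume of $3$-manifolds. \emph{J. Topol.} 14, 2021.

\bibitem{ffm} S.~Francaviglia, R.~Frigerio, B.~Martelli. Stable complexity and simplicial volume of manifolds. \emph{J. Topol.} 5, 2012.

\bibitem{flps} R.~Frigerio, C.~L\"oh, C.~Pagliantini, R.~Sauer. Integral foliated simplicial volume of aspherical manifolds. \emph{Israel J. Math.} 216, 2016.

\bibitem{gromov} M.~Gromov. Volume and bounded cohomology. \emph{Publ. Math. IH\'ES} 56, 1982.

\bibitem{gugenheim} V.~K.~A.~M.~Gugenheim. Piecewise linear isotopy and embedding of elements and spheres~I. \emph{Proc. London Math. Soc.} (3) 3, 1953.

\bibitem{hatcher} A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{li} B.~Li. Semidirect sums of tensors and the matrix multiplication exponent. arXiv:2611.04175.

\bibitem{lms} C.~L\"oh, M.~Moraschini, R.~Sauer. Amenable covers and integral foliated simplicial volume. arXiv:2112.12223.

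\bibitem{openai} OpenAI. An upper bound of $9/4$ for the matrix multiplication exponent. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{rs} C.~P.~Rourke, B.~J.~Sanderson. \emph{Introduction to Piecewise-Linear Topology}. Springer, 1972.

\bibitem{strassen} V.~Strassen. Gaussian elimination is not optimal. \emph{Numer. Math.} 13, 1969.

\bibitem{wall} C.~T.~C.~Wall. Classification problems in differential topology~IV. Thickenings. \emph{Topology} 5, 1966.

\bibitem{whitehead} G.~W.~Whitehead. \emph{Elements of Homotopy Theory}. Springer, 1978.

\end{thebibliography}

\end{document}
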